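\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\load}{F^{\Delta}}
\newcommand{\MPoA}{\operatorname{M-PoA}}
\newcommand{\TPoA}{\operatorname{T-PoA}}

\title{Tight Termination Bounds for Dynamic Flows with Adaptive Route Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{instantaneous dynamic equilibrium (IDE)} of the fluid queuing model, particles choose at every node a route that is shortest under the current queues. Graf, Harks and Sering proved that IDE flows in single-sink networks terminate. Graf and Harks placed the worst-case termination time and the price of anarchy between $\Omega(U\log\tau)$ and $\BigO(U\tau)$, where $U$ is the total flow volume and $\tau$ the sum of all transit times. We close this gap by improving both bounds. For integral transit times and capacities, we prove:
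\begin{enumerate}
\item every IDE flow terminates within time $\BigO(\tau+U\tau/\log\tau)$ after the inflow ends,
\item this bound is tight for all $U\geq1$ and $\tau\geq2$,
\item for $U\geq\tau$, the price of anarchy is $\Theta(U\tau/\log\tau)$, both for the makespan and for the total travel time,
\item an IDE flow terminates at most $2^{\BigO(U)}$ time units after an optimal flow, whatever the network, and the exponential dependence on $U$ is necessary.
\end{enumerate}
\end{abstract}

\section{Introduction}

In the deterministic queuing model of Vickrey~\cite{Vickrey}, each edge $e$ of a directed graph has a transit time $\tau_e$ and a rate capacity $\nu_e$, and flow in excess of the capacity waits in a queue at the tail of the edge. Graf, Harks and Sering~\cite{GHS} combined this model with the behavior of drivers who follow a navigation device. At each node, a particle looks at the present queues, computes a shortest path to its destination and takes the first edge of that path. The resulting flows are called \emph{instantaneous dynamic equilibria (IDE)}.

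Since the queues change while a particle travels, it may be sent around cycles, and with two sinks this can go on forever~\cite[Section~6]{GHS}. The termination theorem of Graf, Harks and Sering~\cite[Theorem~4.6]{GHS} rules this out for a single sink: if the inflow rates are bounded and eventually zero, then the network is empty after a finite time. In this paper we determine, up to a constant factor, how long this can take. The answer depends on how often a given amount of flow can produce a queue before it reaches the sink, and we begin with an example of the mechanism behind this.

\subsection{An Example}\label{sec:example}

Consider a long main lane of unit capacity edges leading to the sink, and a parallel side lane without queues. Changing to the side lane costs two extra time units, and changing back is free (see Figure~\ref{fig:ladder}). Suppose that five units of flow enter an edge of the main lane at rates $2,2,1$ during three consecutive unit intervals. The waiting time on this edge rises to $2$, stays there for one time unit and falls back to $0$. The flow leaves the edge as a stream of rate $1$, which cannot cause another queue on its own.

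Now let a second such stream travel on the main lane somewhere behind the queue. While the waiting time equals $2$, its first two units may change to the side lane. They lose two time units and from then on travel next to the third and fourth unit. When they later return to the main lane, the rates $2,2,1$ appear again. Thus, the queue has \emph{charged} the second stream.

A single queue can charge \emph{all} streams behind it at once. Take three charged streams, list them from front to back, and write $1$ for charged and $0$ for uncharged. If it is always the rearmost charged stream that forms the next queue, we obtain
\[
111\to110\to101\to100\to011\to010\to001\to000 .
\]
In the same way, a volume of $5k$ produces $2^k-1$ queues in succession. This suggests that a volume of order $\log\tau$ can obstruct the way to the sink for a time of order $\tau$. We will show that this is so, and that no volume of smaller order can do it.

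\subsection{Related Work}

Existence of IDE flows, their termination in single-sink networks and their possible non-termination in multi-sink networks were established in~\cite{GHS}. The work closest to ours is that of Graf and Harks~\cite{GH-PoA}, whose bounds were announced in the last section of~\cite{GHS}. They prove an upper bound of $\BigO(U\tau)$ on the termination time and on the price of anarchy for the makespan and the total travel time. For $U\geq2\tau$, they give a lower bound of $\Omega(U\log\tau)$. To our knowledge, neither order of magnitude has been improved since.

We use several ideas from these two papers. The upper bound of~\cite{GH-PoA} rests on showing that a constant volume reaches the sink in every time window of length $\BigO(\tau)$. We keep this plan, but obtain a volume of order $\log\tau$ by a different argument. Its starting point is the observation from~\cite[Lemma~4.4]{GHS} that a small volume cannot divert flow from the physically shortest paths. Our lower bound follows the layout of~\cite{GH-PoA}: most of the flow is stored on a cycle of large capacity whose exits are blocked by a small amount of flow, and a bypass is added for the optimal flow. Restoring a high flow rate by sending parts of a stream over paths of different lengths already occurs in the multi-sink example of~\cite{GHS}. The new ingredient is a blocking gadget which is recharged by its own queues. It implements a binary counter, a familiar device in exponential lower bounds.

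Graf and Harks~\cite{GH-Alg} also gave a finite algorithm for computing single-sink IDE flows and showed that it is NP-hard to decide whether some IDE flow terminates before a given time. For a book-length treatment of IDE we refer to Graf~\cite{Graf}. A recent result reported by Senge~\cite[Section~10.42]{Senge} concerns a different regime: under a permanent constant inflow strictly below the minimum cut capacity, the volume in a single-sink network stays bounded. For dynamic equilibria, in which particles foresee all future queues, see Koch and Skutella~\cite{KS}, Cominetti, Correa and Larr\'e~\cite{CCL} and, regarding their price of anarchy, Correa, Cristi and Oosterwijk~\cite{CCO}.

\subsection{Our Results}

Our first main result (Theorem~\ref{thm:delay}) states that, from any moment on, the next $\mu$ units of an IDE flow reach the sink at most $2^{\BigO(\mu)}$ time units later than they would without queues and detours. This bound does not depend on the network or on the amount of flow further behind. It implies (Theorem~\ref{thm:upper}) that every IDE flow terminates within time
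\[
\BigO\Big(D+\frac{UD}{\log(2D)}\Big)
\]
after the inflow ends. Here, $D\leq\tau$ is the largest physical distance from a point on an edge to the sink. After a change of units, the bound applies to arbitrary positive real transit times and capacities (Remark~\ref{rem:scaling}), so it covers all instances of the termination theorem in~\cite{GHS}.

Our second main result (Theorem~\ref{thm:lower}) is a family of networks in which an IDE flow needs time $\Omega(U\tau/\log\tau)$ to terminate. The worst-case termination time is therefore $\Theta(\tau+U\tau/\log\tau)$ (Corollary~\ref{cor:tight}). The same family shows that the exponential dependence in Theorem~\ref{thm:delay} cannot be avoided (Remark~\ref{rem:exp}).

Finally, we show that the price of anarchy is $\Theta(U\tau/\log\tau)$ for both objectives whenever $U\geq\tau$ (Theorem~\ref{thm:poa}). This includes the whole range of the lower bound in~\cite{GH-PoA}. Our instances need only one source with a constant inflow rate on a single interval. All proofs are self-contained, and we have not tried to optimize constants.

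\section{The Flow Model}

We use the single-sink model of~\cite{GHS}. A \emph{network} consists of a finite directed graph $G=(V,E)$, transit times $\tau_e>0$, rate capacities $\nu_e>0$, a sink $t$, and integrable inflow rates $u_v\colon\R_{\geq0}\to\R_{\geq0}$ of bounded support, where $u_t=0$. We assume that $t$ is reachable from every node and has no outgoing edges; the parts of a graph that violate this are never used by an IDE flow. We write $U_v(\theta)\coloneqq\int_0^\theta u_v$, denote the total volume by $U>0$, and let $\theta_0$ be the first time with $\sum_vU_v(\theta_0)=U$. Further, $\tau(G)\coloneqq\sum_e\tau_e$. Logarithms are to base $2$, and $x\vee y\coloneqq\max\{x,y\}$, $x\wedge y\coloneqq\min\{x,y\}$ and $(x)^+\coloneqq x\vee0$.

A \emph{flow over time} $f$ assigns to each edge locally integrable in- and outflow rates $f_e^+,f_e^-\geq0$, with $f_e^-=0$ on $[0,\tau_e)$. Their integrals over $[0,\theta]$ are $F_e^+(\theta)$ and $F_e^-(\theta)$. The \emph{queue length} is $q_e(\theta)\coloneqq F_e^+(\theta)-F_e^-(\theta+\tau_e)$. With $\delta^-_v$ and $\delta^+_v$ denoting the edges entering and leaving $v$, the volume that has reached the sink is $Z(\theta)\coloneqq\sum_{e\in\delta_t^-}F_e^-(\theta)$. The flow is \emph{feasible} if
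\begin{equation}\label{eq:cons}
\sum_{e\in\delta_v^-}F_e^-(\theta)+U_v(\theta)=\sum_{e\in\delta_v^+}F_e^+(\theta)+\one_{v=t}\,Z(\theta)
\end{equation}
for all $v$ and $\theta$, and if for all $e$ and almost all $\theta$
\begin{equation}\label{eq:cap}
f_e^-(\theta+\tau_e)=\begin{cases}\nu_e,&\text{if }q_e(\theta)>0,\\ f_e^+(\theta)\wedge\nu_e,&\text{else.}\end{cases}
\end{equation}
The queue lengths of a feasible flow are continuous and non-negative, and
\begin{equation}\label{eq:drain}
q_e(\theta+\delta)\geq q_e(\theta)-\nu_e\delta\qquad\text{for all }\delta\geq0 .
\end{equation}
The volume in the network is $\load(\theta)\coloneqq\sum_e(F_e^+(\theta)-F_e^-(\theta))=\sum_vU_v(\theta)-Z(\theta)$. The \emph{termination time} (or \emph{makespan}) and the \emph{total travel time} of $f$ are
\[
T(f)\coloneqq\inf\{\theta\mid Z(\theta)=U\}\qquad\text{and}\qquad S(f)\coloneqq\int_0^\infty\load(\theta)\diff\theta .
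\]

Let $\ell_v(\theta)$ be the distance from $v$ to $t$ with respect to the instantaneous travel times $c_e(\theta)\coloneqq\tau_e+q_e(\theta)/\nu_e$. An edge $e=vw$ is \emph{active} at time $\theta$ if $\ell_v(\theta)=c_e(\theta)+\ell_w(\theta)$.

\begin{defn}
A feasible flow is an \emph{IDE flow} if, for every edge $e$ and almost every $\theta$ with $f_e^+(\theta)>0$, the edge $e$ is active at time $\theta$.
\end{defn}

In~\cite{GHS}, the conditions are required for all $\theta$. The flows we construct satisfy them for all $\theta$, so our results hold under either convention.

Let $d_v$ be the \emph{physical} distance from $v$ to $t$, that is, the distance with respect to the transit times. For $e=vw$ we set
\[
\lambda_e\coloneqq\tau_e+d_w,\qquad \sigma_e\coloneqq\lambda_e-d_v\geq0,\qquad\text{and}\qquad D\coloneqq\max_{e\in E}\lambda_e\leq\tau(G).
\]
We call $e$ a \emph{detour} if $\sigma_e>0$. If $e=vw$ is active at time $\theta$ and $P$ is a physically shortest $v$-$t$ path, then $\lambda_e\leq\ell_v(\theta)\leq\sum_{e'\in P}c_{e'}(\theta)$. Hence, as in~\cite[Lemma~4.4]{GHS},
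\begin{equation}\label{eq:detour}
\sigma_e\leq\sum_{e'\in P}\frac{q_{e'}(\theta)}{\nu_{e'}} .
\end{equation}
A network is \emph{integral} if all $\tau_e$ and $\nu_e$ are integers. It is \emph{normalized} if $\tau_e,\nu_e\geq1$ for all edges and $\sigma_e\geq1$ for all detours. Integral networks are normalized.

\section{An Upper Bound on the Termination Time of IDE Flows}\label{sec:upper}

Throughout this section, the network is normalized. We order the flow by the time at which it could reach the sink. Our aim is to show that each additional half unit of volume in this order increases the possible delay by at most a constant factor.

\subsection{Arrival Profiles}

Informally, the \emph{free arrival time} of a particle is the time at which it would reach $t$ if it never had to wait again and followed a physically shortest path after its current edge. The \emph{arrival profile} $N_\theta(a)$ is the volume whose free arrival time, as seen at time $\theta$, is at most $a$. It includes flow that has already arrived and flow that has not yet been injected. Formally, for a feasible flow and $\theta,a\geq0$ we define
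\begin{equation}\label{eq:N}
N_\theta(a)\coloneqq Z(\theta\wedge a)+\sum_{v\in V}\big(U_v(\theta\vee(a-d_v))-U_v(\theta)\big)+\sum_{e\in E}\big(B_e(\theta,a)-F_e^-(\theta)\big),
\end{equation}
where for $e=vw$
\[
B_e(\theta,a)\coloneqq\begin{cases}F_e^+(\theta),&\text{if }a\geq\theta+\lambda_e,\\ F_e^-(\theta\vee(a-d_w)),&\text{else.}\end{cases}
\]
The proofs use only this formula. We write $N_\theta(a-)$ for the left limit at $a$.

\begin{lemma}\label{lem:profile}
Every feasible flow has the following properties.
\begin{enumerate}[label=(\alph*)]
\item All summands in~\eqref{eq:N} are non-negative, non-decreasing and right-continuous in $a$. At $a=\theta+\lambda_e$, the function $N_\theta$ jumps by at least $q_e(\theta)$. For fixed $k\geq0$, the function $\theta\mapsto N_\theta(\theta+k)$ is continuous.
\item We have $N_\theta(a)=Z(a)$ for $a\leq\theta$. Moreover, $N_\theta(\theta+D)\geq Z(\theta)+\load(\theta)$ and $N_0(a)=\sum_vU_v((a-d_v)^+)$.
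\item For $\theta\leq\theta'$ we have
\begin{equation}\label{eq:loss}
N_\theta(a)-N_{\theta'}(a)=\sum_{e:\ \theta\leq a-\lambda_e<\theta'}q_e(a-\lambda_e)+\sum_{e=vw}\ \int_{[\theta,\theta')\cap(a-\lambda_e,\,a-d_v]}f_e^+ .
\end{equation}
In particular, $N_\theta(a)$ is non-increasing in $\theta$, and it is constant for $\theta\leq a-D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) can be read off from the definition; note that $B_e(\theta,\cdot)$ jumps from $F_e^-(\theta+\tau_e)$ to $F_e^+(\theta)$ at $\theta+\lambda_e$. For (c), put $\theta_v\coloneqq\theta\vee(a-d_v)$. We subtract~\eqref{eq:cons} at time $\theta$ from~\eqref{eq:cons} at time $\theta_v$, sum over all $v$ and use the result to eliminate the functions $U_v$ from~\eqref{eq:N}. Since $Z(\theta\wedge a)+Z(\theta\vee a)-Z(\theta)=Z(a)$, this gives
\[
N_\theta(a)=Z(a)+\sum_{e=vw}\big(F_e^+(\theta_v)-F_e^+(\theta)+B_e(\theta,a)-F_e^-(\theta_w)\big).
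\]
If $a-\lambda_e<\theta$, the summand of $e$ equals $F_e^+(\theta_v)-F_e^+(\theta)$. Otherwise it equals
\[
F_e^+(a-d_v)-F_e^-(a-d_w)=F_e^+(a-d_v)-F_e^+(a-\lambda_e)+q_e(a-\lambda_e).
\]
So the summand is the integral of $f_e^+$ over $[\theta,\infty)\cap(a-\lambda_e,a-d_v]$, plus $q_e(a-\lambda_e)$ if $a-\lambda_e\geq\theta$. Taking the difference for $\theta$ and $\theta'$ yields~\eqref{eq:loss}.
\end{proof}

The two sums in~\eqref{eq:loss} describe the two ways in which flow is delayed: by waiting and by taking a detour. The next lemma expresses that a particle enters at most one edge per unit of time.

\begin{lemma}\label{lem:onestep}
Let $\theta\leq\theta'\leq\theta+1$ and $0\leq k\leq k'$. Suppose that $F_e^+(\theta')=F_e^+(\theta)$ for all edges $e=vw$ with $d_v\leq k$ and $\lambda_e>k'$. Then $N_{\theta'}(\theta'+k')\geq N_\theta(\theta+k)$.
\end{lemma}

\begin{proof}
Let $W\coloneqq\{v\mid d_v\leq k\}$, and write $\Delta g\coloneqq g(\theta')-g(\theta)$ for any function $g$. Fix $e=vw$ and put $B\coloneqq B_e(\theta,\theta+k)$ and $B'\coloneqq B_e(\theta',\theta'+k')$. By definition, $B\leq B'$ and $B\leq F_e^+(\theta)$, and $B=F_e^-(\theta)$ if $w\notin W$. We claim that
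\[
\big(B'-F_e^-(\theta')\big)-\big(B-F_e^-(\theta)\big)\geq\one_{v\in W}\,\Delta F_e^+-\one_{w\in W}\,\Delta F_e^- .
\]
If $\one_{v\in W}\Delta F_e^+=0$, this reads $B'\geq B$ for $w\in W$ and $B'\geq F_e^-(\theta')$ for $w\notin W$. Otherwise we have $\lambda_e\leq k'$ and $B'=F_e^+(\theta')$. Then the claim reads $F_e^+(\theta)\geq B$ for $w\in W$ and $F_e^+(\theta)\geq F_e^-(\theta')$ for $w\notin W$. All four inequalities hold, the last one because $\theta'\leq\theta+\tau_e$.

The summand of a node $v$ in~\eqref{eq:N} changes by at least $-\one_{v\in W}\Delta U_v$, and the first term changes by $\Delta Z$. As $t\in W$, we obtain
\[
N_{\theta'}(\theta'+k')-N_\theta(\theta+k)\geq\Delta Z+\sum_{v\in W}\Big(\sum_{e\in\delta_v^+}\Delta F_e^+-\sum_{e\in\delta_v^-}\Delta F_e^--\Delta U_v\Big)\overset{\eqref{eq:cons}}{=}0.\qedhere
\]
\end{proof}

Next we show that waiting alone leaves densely packed flow behind. Call a non-decreasing function $N$ \emph{steep} at $a$ if $N(a)-N(a-\varepsilon)\geq\varepsilon$ for all sufficiently small $\varepsilon>0$. A non-decreasing function is differentiable almost everywhere, and the integral of its derivative is at most its increase. So if $N$ is steep at all points of a measurable set $A\subseteq[a_1,a_2]$, then the measure of $A$ satisfies
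\begin{equation}\label{eq:steep}
|A|\leq N(a_2)-N(a_1).
\end{equation}
We say that \emph{a detour crosses $a$ at time $\vartheta$} if some edge $e=vw$ with $\vartheta+d_v\leq a<\vartheta+\lambda_e$ is active at time $\vartheta$.

\begin{lemma}\label{lem:steep}
Let $f$ be an IDE flow, $\theta<\theta'$ and $N_{\theta'}(a)<\mu\leq N_\theta(a)$. Suppose that no detour crosses $a$ at any time $\vartheta\in[\theta,\theta')$ with $N_\vartheta(a)<\mu$. Then $N_{\theta'}$ is steep at $a$.
\end{lemma}

\begin{proof}
Let $\theta^*$ be the largest time in $[\theta,\theta')$ of the form $a-\lambda_e$ with $q_e(a-\lambda_e)>0$, and put $J\coloneqq(\theta^*,\theta']$. If there is no such time, put $J\coloneqq[\theta,\theta']$. By~\eqref{eq:loss}, the function $\vartheta\mapsto N_\vartheta(a)$ is continuous on $J$. If $N_\vartheta(a)<\mu$ for some $\vartheta\in J$, then no detour crosses $a$ during $[\vartheta,\theta')$, and~\eqref{eq:loss} gives $N_\vartheta(a)=N_{\theta'}(a)$. The function thus omits all values strictly between $N_{\theta'}(a)$ and $\mu$, and so it is constant on $J$. In particular $\theta\notin J$, which means that $\theta^*$ exists.

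Let $e=vw$ be an edge defining $\theta^*$, and choose $\vartheta\in J$ with $\vartheta<\theta^*+\tau_e$. Then $\vartheta+d_w<a<\vartheta+\lambda_e$, so $B_e(\vartheta,b)=F_e^-(b-\lambda_e+\tau_e)$ for $b$ near $a$. Since $q_e>0$ near $\theta^*$, this function of $b$ has slope $\nu_e\geq1$ near $a$ by~\eqref{eq:cap}. Hence $N_\vartheta$ is steep at $a$. As $N_{\theta'}\leq N_\vartheta$ everywhere, with equality at $a$, the same holds for $N_{\theta'}$.
\end{proof}

\subsection{The Delay of the Foremost Flow}\label{sec:front}

We fix an IDE flow and a time $\theta_1\geq0$ from which on we observe it. For the next three lemmas, we move the origin of the time axis (for both $\theta$ and $a$) to $\theta_1$, and we subtract the constant $Z(\theta_1)$ from $Z$ and from all $N_\theta$. Thus $N_\theta(0)=0$ for all $\theta\geq0$. For an integer $n\geq0$, the interval $[n,n+1)$ is called \emph{step $n$}.

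A \emph{level} is a real number $\mu$ with $\mu\leq N_0(a)$ for some $a$. Its \emph{quantile} and its \emph{delay} are
\[
x_\theta(\mu)\coloneqq\min\{a\geq0\mid N_\theta(a)\geq\mu\}\qquad\text{and}\qquad\Gamma(\mu)\coloneqq\sup_{n}x_n(\mu)-x_0(\mu).
\]
By Lemma~\ref{lem:profile}, the quantile is finite and non-decreasing in $\theta$ and $\mu$, and $N_\theta(a)\geq\mu$ holds if and only if $a\geq x_\theta(\mu)$.

The delay alone does not carry an induction, because many short-lived queues along a path may together activate a detour while causing almost no delay. A queue with waiting time $\omega$ is only guaranteed to cause a total delay of $\omega^2/2$. We therefore also keep track of a sum of square roots. For integers $n,j\geq0$, let
\begin{gather*}
\alpha_{n,j}(\mu)\coloneqq\int_j^{j+1}\Big(\big(N_n(a)\wedge\mu\big)-\big(N_{n+1}(a)\wedge\mu\big)\Big)\diff a,\\
h_n(\mu)\coloneqq1\wedge\sum_{j\geq0}\sqrt{\alpha_{n,j}(\mu)},\qquad\qquad\Phi(\mu)\coloneqq\sum_{n\geq0}h_n(\mu)^2 .
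\end{gather*}
The numbers $\alpha_{n,j}(\mu)$ are non-negative and non-decreasing in $\mu$. We call step $n$ \emph{$\mu$-congested} if $h_n(\mu)^2\vee h_{n+1}(\mu)^2\geq1/128$. The number $K(\mu)$ of such steps satisfies
\begin{equation}\label{eq:K}
K(\mu)\leq256\,\Phi(\mu).
\end{equation}
For $\mu\leq0$ we have $\Gamma(\mu)=\Phi(\mu)=K(\mu)=0$.

The first lemma shows that a detour requires congestion at a strictly lower level.

\begin{lemma}\label{lem:congested}
Let $e=vw$ be a detour that is active at a time $\theta\in[n,n+1)$, and let $a\coloneqq\theta+d_v$. Then $\sigma_e\leq N_\theta(a)$. Moreover, step $n$ is $\mu$-congested for every level $\mu$ satisfying one of the following conditions:
\begin{enumerate}[label=(\roman*)]
\item $N_\theta(a+1)\leq\mu+\sigma_e-\frac12$,
\item $N_\theta(a)\leq\mu+\sigma_e-\frac12$ and $N_\theta(a-)\geq\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
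Let $e_1,e_2,\dots$ be the edges of a physically shortest $v$-$t$ path, in this order. Put $a_i\coloneqq\theta+\lambda_{e_i}$, $q_i\coloneqq q_{e_i}(\theta)$ and $\nu_i\coloneqq\nu_{e_i}$. Then $a_1=a$ and $0<a_{i+1}\leq a_i-1$, and $N_\theta$ jumps by at least $q_i$ at $a_i$. With~\eqref{eq:detour} we get $\sigma_e\leq\sum_iq_i/\nu_i\leq\sum_iq_i\leq N_\theta(a)$.

For the second statement, define $r_i\coloneqq N_\theta((a_i+1)-)$, except that in case (ii) we set $r_1\coloneqq N_\theta(a)$. In both cases $r_{i+1}\leq N_\theta(a_i-)\leq r_i-q_i$. The numbers $p_i\coloneqq(r_i-\mu)^+$ therefore satisfy $p_{i+1}\leq p_i-(p_i\wedge q_i)$, which gives $\sum_i(p_i\wedge q_i)\leq p_1\leq\sigma_e-\frac12$. For $\omega_i\coloneqq(q_i-p_i)^+/\nu_i$ it follows that
\begin{equation}\label{eq:omega}
\sum_i\omega_i\geq\sum_i\frac{q_i}{\nu_i}-\sum_i(p_i\wedge q_i)\geq\frac12,\qquad\text{and hence}\qquad\sum_i(\omega_i\wedge1)\geq\frac12 .
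\end{equation}
In case (ii) we have $q_1\leq N_\theta(a)-N_\theta(a-)\leq p_1$ and thus $\omega_1=0$.

Consider an index $i$ with $\omega_i>0$, so that $r_i=N_\theta((a_i+1)-)$. For $\delta\in[0,1)$, put $b\coloneqq a_i+\delta$ and $\vartheta\coloneqq\theta+\delta=b-\lambda_{e_i}\in[n,n+2)$. Since $N_\vartheta(b)\leq N_\theta(b)\leq r_i\leq\mu+p_i$, we have $N_n(b)\wedge\mu\geq N_\vartheta(b)-p_i$. By~\eqref{eq:loss} and~\eqref{eq:drain}, we also have $N_\vartheta(b)-N_{n+2}(b)\geq q_{e_i}(\vartheta)\geq q_i-\nu_i\delta$. Together, these give
\[
\big(N_n(b)\wedge\mu\big)-\big(N_{n+2}(b)\wedge\mu\big)\geq(q_i-p_i-\nu_i\delta)^+\geq(\omega_i-\delta)^+ .
\]
We integrate over $\delta$ and take square roots. With $j_i\coloneqq\lfloor a_i\rfloor$, this yields
\[
\frac{\omega_i\wedge1}{\sqrt2}\leq\sum_{l\in\{n,n+1\}}\ \sum_{j\in\{j_i,j_i+1\}}\sqrt{\alpha_{l,j}(\mu)} .
\]
The integers $j_i$ are distinct, so each $j$ occurs for at most two indices $i$. Summing over $i$ and using~\eqref{eq:omega}, we find $\sum_j\sqrt{\alpha_{l,j}(\mu)}\geq1/(8\sqrt2)$ for $l=n$ or for $l=n+1$.
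\end{proof}

In the next two lemmas, $\mu>0$ is a level, and we abbreviate
\[
m\coloneqq\mu-\tfrac12,\qquad x_\theta\coloneqq x_\theta(m),\qquad y_\theta\coloneqq x_\theta(\mu).
\]

\begin{lemma}\label{lem:Gamma}
We have $\Gamma(\mu)\leq\Gamma(m)+4\sum_{l\geq0}K(m-l)+\mu+\frac12$.
\end{lemma}

\begin{proof}
Let $\rho_n$ be the largest value $\sigma_e$ of an edge $e=vw$ that is active at some time $\theta\in[n,n+1)$ with $x_\theta<\theta+d_v<y_\theta$, and let $\rho_n\coloneqq0$ if there is none. Then $\rho_n=0$ or $\rho_n\geq1$. If $\rho_n\geq l+1$ for an integer $l\geq0$, then condition (ii) of Lemma~\ref{lem:congested} holds for the level $m-l$. Therefore
\begin{equation}\label{eq:rho}
\sum_n\lfloor\rho_n\rfloor\leq\sum_{l\geq0}K(m-l).
\end{equation}
Let $e=vw$ be active at a time $\theta\in[n,n+1)$ with $\theta+d_v<y_\theta$. Then $\sigma_e<\mu$ by Lemma~\ref{lem:congested}. Depending on whether or not $\theta+d_v>x_\theta$, we obtain
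\begin{equation}\label{eq:either}
\sigma_e\leq\rho_n\qquad\text{or}\qquad\theta+\lambda_e<x_\theta+\mu .
\end{equation}

\begin{claim}\label{cl:run}
If $\rho_n=\dots=\rho_{n'-1}=0$, then $y_{n'}\leq\max\{y_n,\,x_{n'}+\mu\}+\frac12$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:run}]
Let $\max\{y_n,x_{n'}+\mu\}<a<y_{n'}$. Then $m\leq N_{n'}(a)<\mu\leq N_n(a)$. Suppose that a detour $e=vw$ crosses $a$ at a time $\theta\in[n,n')$ with $N_\theta(a)<\mu$. Then $\theta+d_v\leq a<y_\theta$ and $\theta+\lambda_e>a>x_\theta+\mu$, which contradicts~\eqref{eq:either}. By Lemma~\ref{lem:steep}, the function $N_{n'}$ is thus steep at every such $a$. By~\eqref{eq:steep}, these points form an interval of length at most $\mu-m=\frac12$.
\end{proof}

\begin{claim}\label{cl:step}
For every $n$, we have $y_{n+1}\leq\max\{y_n+\rho_n,\,x_{n+1}+\mu\}+1$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:step}]
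If $y_n\leq n$, then $N_{n+1}(y_n)=Z(y_n)=N_n(y_n)$ and so $y_{n+1}=y_n$. Otherwise, put $k\coloneqq y_n-n$ and $k'\coloneqq\max\{k+\rho_n,\,x_{n+1}+\mu-n\}$. By continuity, there is a last time $\theta^*\in[n,n+1]$ with $N_{\theta^*}(\theta^*+k)\geq\mu$. If an edge $e=vw$ with $d_v\leq k$ is active at a time $\theta\in(\theta^*,n+1)$, then $\theta+d_v\leq\theta+k<y_\theta$, and~\eqref{eq:either} gives $\lambda_e\leq k'$. Lemma~\ref{lem:onestep} now shows that $N_{n+1}(n+1+k')\geq\mu$, that is, $y_{n+1}\leq n+1+k'$.
\end{proof}

Consider $z_n\coloneqq\max\{y_n-x_n,\,\mu\}$. By Claim~\ref{cl:run}, it grows by at most $\frac12$ over any run of steps with $\rho_n=0$. By Claim~\ref{cl:step}, it grows by at most $\rho_n+1$ in any other step. The number of maximal runs exceeds the number of other steps by at most one, and $\rho+\frac32\leq4\lfloor\rho\rfloor$ for $\rho\geq1$. Hence, for all $n'$,
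\[
y_{n'}-x_{n'}\leq z_{n'}\leq z_0+\tfrac12+4\sum_n\lfloor\rho_n\rfloor\leq y_0-x_0+\mu+\tfrac12+4\sum_n\lfloor\rho_n\rfloor .
\]
Together with~\eqref{eq:rho}, this proves the lemma.
\end{proof}

It remains to bound the congestion that the flow between the levels $m$ and $\mu$ can add. We show that it adds only a constant amount for as long as it is left undisturbed.

\begin{lemma}\label{lem:Phi}
We have $\Phi(\mu)\leq2\Phi(m)+28\big(K(m)+\Gamma(m)+\Gamma(\mu)\big)+82$.
\end{lemma}

\begin{proof}
Let $\bar N_n\coloneqq(N_n\wedge\mu)\vee m$, and put
\[
\beta_{n,j}\coloneqq\alpha_{n,j}(\mu)-\alpha_{n,j}(m)=\int_j^{j+1}(\bar N_n-\bar N_{n+1})\qquad\text{and}\qquad g_n\coloneqq1\wedge\sum_j\sqrt{\beta_{n,j}} .
\]
Then $h_n(\mu)\leq h_n(m)+g_n$, and so $\Phi(\mu)\leq2\Phi(m)+2\sum_ng_n^2$. Call step $n$ \emph{calm} if it is not $m$-congested and satisfies $\lfloor x_{n+1}\rfloor=\lfloor x_n\rfloor$ and $\lfloor y_{n+1}\rfloor=\lfloor y_n\rfloor$. At most $H\coloneqq K(m)+\Gamma(m)+\Gamma(\mu)+2$ steps are not calm.

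\begin{claim}\label{cl:calm}
If the steps $n,\dots,n'-1$ are calm, then $\sum_{l=n}^{n'-1}g_l^2\leq13$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:calm}]
Let $X\coloneqq\lfloor x_n\rfloor$, $Y\coloneqq\lfloor y_n\rfloor$ and $\psi\coloneqq\bar N_n-\bar N_{n'}$. Then $0\leq\psi\leq\frac12$, and $\psi$ vanishes outside $[X,Y+1)$. The triangle inequality for the Euclidean norm gives
\begin{equation}\label{eq:mink}
\Big(\sum_{l=n}^{n'-1}g_l^2\Big)^{1/2}\leq\sum_j\Big(\sum_{l=n}^{n'-1}\beta_{l,j}\Big)^{1/2}=\sum_{j=X}^{Y}\Big(\int_j^{j+1}\psi\Big)^{1/2}.
\end{equation}
Call $j$ \emph{inner} if $X+2\leq j\leq Y-2$. At most four indices on the right-hand side are not inner, and each of them contributes at most $1/\sqrt2$.

On $[X+1,Y-1]$, both $N_n$ and $N_{n'}$ take values in $[m,\mu)$, so there $\psi=N_n-N_{n'}$. Let $a\in[X+1,Y-1)$, and suppose that a detour $e=vw$ crosses $a$ at a time $\theta\in[n,n')$. Then $\theta+d_v+1<Y\leq y_\theta$, and hence $N_\theta(\theta+d_v+1)<\mu\leq m+\sigma_e-\frac12$. By Lemma~\ref{lem:congested}(i), step $\lfloor\theta\rfloor$ is $m$-congested, a contradiction. So Lemma~\ref{lem:steep}, applied with $N_n(a)$ in place of $\mu$, shows that $N_{n'}$ is steep at every $a\in[X+1,Y-1)$ with $\psi(a)>0$.

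Now let $j$ be inner. By~\eqref{eq:steep}, the set $\{\psi>0\}$ has measure at most $\xi_j\coloneqq N_{n'}(j+1)-N_{n'}(j)$ within $[j,j+1)$. For the same reason it has measure at most $\frac12$ within $[j-1,j)$, so there is a point $b\in[j-1,j)$ with $\psi(b)=0$. For all $a\in[j,j+1)$, we obtain
\[
\psi(a)\leq N_n(a)-N_{n'}(b)=N_n(a)-N_n(b)\leq\eta_j\coloneqq N_n(j+1)-N_n(j-1).
\]
Thus $\int_j^{j+1}\psi\leq\xi_j\eta_j$. Summing over the inner indices, we have $\sum_j\xi_j\leq\frac12$ and $\sum_j\eta_j\leq1$. By the Cauchy--Schwarz inequality, the inner indices together contribute at most $1/\sqrt2$ to~\eqref{eq:mink}. The right-hand side of~\eqref{eq:mink} is therefore at most $5/\sqrt2<\sqrt{13}$.
\end{proof}

The calm steps form at most $H+1$ maximal runs, and the bound of Claim~\ref{cl:calm} extends to an infinite run by taking the limit. Since $g_n\leq1$ in the other steps, we get $\sum_ng_n^2\leq H+13(H+1)$, and the lemma follows.
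\end{proof}

\subsection{Termination}

We now state the consequences, using the original time axis again.

\begin{theorem}\label{thm:delay}
Let $f$ be an IDE flow in a normalized network, and let $\theta_1,a\geq0$ and $\mu>0$. Then
\[
N_{\theta_1}(a)\geq Z(\theta_1)+\mu\qquad\Longrightarrow\qquad Z\big(a+2^{32\mu+16}\big)\geq Z(\theta_1)+\mu .
\]
\end{theorem}

\begin{proof}
We use the conventions of Section~\ref{sec:front}, in which $\mu$ is a level with $x_0(\mu)\leq a$. Let $C\coloneqq2^{16}$ and $I\coloneqq\lceil2\mu\rceil$, and put $\mu_i\coloneqq\mu-(I-i)/2\leq i/2$ for integers $i\leq I$. For $i\leq0$ we have $\Gamma(\mu_i)=\Phi(\mu_i)=0$. We show by induction that $\Gamma(\mu_i),\Phi(\mu_i)\leq C^i$ for all $i\leq I$.

Let $i\geq1$. By~\eqref{eq:K} and the induction hypothesis, $\sum_{l\geq0}K(\mu_{i-1}-l)\leq256\sum_{l\geq0}C^{i-1-2l}\leq257\,C^{i-1}$. Moreover, $\mu_i+\frac12\leq C^{i-1}$. Lemmas~\ref{lem:Gamma} and~\ref{lem:Phi} now give
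\begin{align*}
\Gamma(\mu_i)&\leq(1+4\cdot257+1)\,C^{i-1}=1030\,C^{i-1},\\
\Phi(\mu_i)&\leq\big(2+28\,(256+1+1030)+82\big)\,C^{i-1}=36120\,C^{i-1},
\end{align*}
and both numbers are at most $C^i$.

It follows that $\Gamma(\mu)\leq C^I\leq2^{32\mu+16}$. For $b\coloneqq a+2^{32\mu+16}$ and an integer $n\geq b$, we therefore have $x_n(\mu)\leq b$ and $Z(b)=N_n(b)\geq\mu$.
\end{proof}

\begin{theorem}\label{thm:upper}
Every IDE flow $f$ in a normalized network satisfies
\[
T(f)\leq\theta_0+2^{18}D\Big(1+\frac{32\,U}{\log(2D)}\Big)\qquad\text{and}\qquad S(f)\leq2^{18}DU\Big(1+\frac{32\,U}{\log(2D)}\Big).
\]
Moreover, $T(f)\leq T(f')+2^{32U+16}$ for every feasible flow $f'$ in the same network.
\end{theorem}

\begin{proof}
Let $M\coloneqq\log(2D)/32$ and $\Lambda\coloneqq2^{18}D$, so that $D+2^{32M+16}\leq\Lambda$. By Lemma~\ref{lem:profile}(b), we may apply Theorem~\ref{thm:delay} at any time $\theta$ with $\load(\theta)>0$, taking $a=\theta+D$ and $\mu=\load(\theta)\wedge M$. This gives
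\[
Z(\theta+\Lambda)-Z(\theta)\geq\load(\theta)\wedge M\qquad\text{for all }\theta\geq0 .
\]
Since $\load=U-Z$ from time $\theta_0$ on, we get $T(f)\leq\theta_0+\Lambda\lceil U/M\rceil$. Since $\load\leq U$, we also get $\load(\theta)\leq(1+U/M)(Z(\theta+\Lambda)-Z(\theta))$. The integral of the last factor over $\R_{\geq0}$ is at most $\Lambda U$, which proves the bound on $S(f)$.

By Lemma~\ref{lem:profile}, the profile $N_0$ is the same for all feasible flows, and each of them satisfies
\begin{equation}\label{eq:free}
Z(a)=N_a(a)\leq N_0(a)=\sum_vU_v\big((a-d_v)^+\big).
\end{equation}
If $T(f')$ is finite, we thus have $N_0(T(f'))\geq U$. The last statement now follows from Theorem~\ref{thm:delay} with $\theta_1=0$ and $\mu=U$.
\end{proof}

\begin{remark}\label{rem:scaling}
In an arbitrary network, let $\nu_{\min}\coloneqq\min_e\nu_e$, and let $\gamma$ be the smallest positive number among all $\tau_e$ and $\sigma_e$. Measuring time in units of $\gamma$ and volume in units of $\gamma\nu_{\min}$ makes the network normalized and preserves IDE flows. Hence, every IDE flow in every single-sink network satisfies
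\[
T(f)\leq\theta_0+2^{18}D\Big(1+\frac{32\,U}{\gamma\,\nu_{\min}\log(2D/\gamma)}\Big).
\]
\end{remark}

\section{A Lower Bound on the Termination Time of IDE Flows}\label{sec:lower}

We now turn the example from Section~\ref{sec:example} into instances that match Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:lower}
For all integers $k\geq4$ and $Q\geq1$, there is an integral network with $\tau(G)\leq588\cdot2^k$ and $U=35kQ$ that has an IDE flow $f$ with
\[
T(f)-\theta_0\geq7Q(2^k-1)=U\cdot\frac{2^k-1}{5k}.
\]
\end{theorem}

Let $R\coloneqq2^k-1$ and $L\coloneqq14\cdot2^k$. It is convenient to let the flow start at a negative time. Shifting the time axis afterwards does not change $T(f)-\theta_0$.

\paragraph{The network.}
Our only gadget is the \emph{ladder} of Figure~\ref{fig:ladder}. It consists of two \emph{lanes} $a_0,a_1,\dots,a_L$ and $b_1,\dots,b_L$, where $a_L=b_L=t$, whose edges have transit time $1$. They are joined by the edges $a_xb_x$ for $1\leq x\leq L-1$ and $b_xa_{x+2}$ for $1\leq x\leq L-2$, all with transit time $2$. All capacities in the ladder are $1$. The nodes $a_x$ and $b_x$ have physical distance $L-x$ to the sink. The only detours in the ladder are the edges $e=a_xb_x$, and they have $\sigma_e=2$.

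The whole graph consists of seven ladders, which share only the sink, and a cycle $v_0,v_1,\dots,v_6,v_7=v_0$ whose edges have transit time $1$ and capacity $35kQ$. For $h=0,\dots,6$, an edge with transit time $1$ and capacity $5$ leads from $v_h$ to the node $a_0$ of ladder $h$. We have $\tau(G)=7(6L-5)\leq42L=588\cdot2^k$.

\begin{figure}[ht]\centering
\begin{tikzpicture}[>=stealth,thick,x=1.7cm,y=1.8cm,
 vert/.style={circle,draw,inner sep=1pt,minimum size=8.5mm,font=\small}]
\node[vert] (v) at (-1,0) {$v_h$};
\node[vert] (vn) at (-1,-1) {$v_{h+1}$};
\foreach \i in {0,...,5} \node[vert] (a\i) at (\i,0) {$a_{\i}$};
\foreach \i in {1,...,5} \node[vert] (b\i) at (\i,-1) {$b_{\i}$};
\node[vert] (t) at (6.5,-.5) {$t$};
\draw[->,line width=2pt] (-1,.6) -- (v);
\draw[->,line width=2pt] (v) -- (vn);
\draw[->] (v) -- (a0);
\foreach \i/\j in {0/1,1/2,2/3,3/4,4/5} \draw[->] (a\i) -- (a\j);
\foreach \i/\j in {1/2,2/3,3/4,4/5} \draw[->] (b\i) -- (b\j);
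\foreach \i in {1,...,5} \draw[->,red] (a\i) -- (b\i);
\foreach \i/\j in {1/3,2/4,3/5} \draw[->,blue] (b\i) -- (a\j);
\draw[->,dashed] (a5) -- (t);
\draw[->,dashed] (b5) -- (t);
\end{tikzpicture}
\caption{Ladder $h$ and its connection to the cycle. The edges between the two lanes have transit time $2$, and all other edges have transit time $1$.}\label{fig:ladder}
\end{figure}

\paragraph{Trains.}
All ladders carry the same flow, with a time shift of $h$ in ladder $h$. For this ladder, \emph{period $n$} is the interval $[7n+h,7n+h+7)$, and it is divided into unit intervals called \emph{slots} $0,\dots,6$. A \emph{packet} is one unit of flow. It is \emph{at} a node in some slot if it passes this node at rate $1$ throughout the slot. A \emph{train} consists of five packets, numbered $0,\dots,4$. At the beginning of each period, a train has an integer \emph{position} $p$ and is either \emph{charged} or \emph{uncharged}. It then makes one of three moves.

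\begin{description}
\item[Coasting.] All packets follow their lanes. If the train is uncharged, packet $i$ is at $a_{p+s-i}$ in slot $s$. If it is charged, the same holds for $i=2,3,4$, while packet $i\in\{0,1\}$ is at $b_{p+s-i-2}$. For $s=0$, these formulas define the two states. The next period begins in the same state at position $p+7$.

\item[Charging.] An uncharged train moves as above, except that in slot $4$ each packet $i\in\{0,1\}$ enters the edge $a_{p+4-i}b_{p+4-i}$. This packet is at $b_{p+4-i}$ in slot $6$ and follows that lane. So the train begins the next period charged and at position $p+7$.

\item[Firing.] The packets $0$ and $1$ of a charged train enter the edge $b_{p-2}a_p$ when they reach its tail, that is, in slots $0$ and $1$. They are at $a_p$ in slots $2$ and $3$. The other packets follow their lane and are at $a_p$ in slots $2$, $3$ and $4$. All five enter the edge $a_pa_{p+1}$, whose inflow rates in the slots $2,3,4$ are thus $2,2,1$. At time $\xi$ after the beginning of the period, its queue has length
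\[
g(\xi)=\begin{cases}0,&0\leq\xi\leq2,\\ \xi-2,&2\leq\xi\leq4,\\ 2,&4\leq\xi\leq5,\\ 7-\xi,&5\leq\xi\leq7.\end{cases}
\]
The flow reaches $a_{p+1}$ at rate $1$ for $\xi\in[3,8)$ and follows the lane. We divide it into five new packets in order of arrival. The train then begins the next period uncharged and at position $p+5$.
\end{description}

A new train is \emph{released} in period $n$ by sending flow into the edge $v_ha_0$ at rate $5$ during slot $3$. This flow enters $a_0a_1$ in slot $4$ and forms a queue, which is gone at the end of slot $1$ of period $n+1$. It reaches $a_1$ at rate $1$ during five consecutive slots, starting with slot $5$, and follows the lane. From $a_1$ on, it therefore moves like an uncharged train that coasts in period $n$ at position $-4$. In period $n+1$ it has position $3$ and can charge.

\paragraph{The schedule.}
Each ladder has one train $(r,j)$ for every $0\leq r<Q$ and $0\leq j<k$. For $r\geq1$, train $(r,j)$ is released in period $rR-2-j$. Train $(0,j)$ is instead created by network inflow of rate $1$ in period $-j-1$, namely at $a_1$ in the slots $0,1,2$ and at $b_1$ in the slots $0,1$. This flow follows the lanes and begins period $0$ as a charged train at position $10+7j$. We say that $(r',j')$ is \emph{behind} $(r,j)$ if $r'>r$, or if $r'=r$ and $j'<j$.

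For $0\leq r<Q$, \emph{round $r$} consists of the periods $rR,\dots,(r+1)R-1$. In each period of round $r$,
\begin{itemize}
\item the charged train $(r,j)$ with the smallest $j$ fires,
\item all uncharged trains behind it that were created in earlier periods charge, and
\item all other trains coast.
\end{itemize}
After the last round, all trains coast until they reach $t$.

Finally, the \emph{main flow} enters the network at $v_0$ at rate $35k(Q-1)$ during $[3,4)$ and travels along the cycle. It passes $v_h$ in slot $3$ of each period $n\geq0$ of ladder $h$, and it supplies the train released in that period, if there is one. It is used up by the $7k(Q-1)$ releases, the last of which take place in period $(Q-1)R-2$. The total volume is $U=35kQ$, and we have $\theta_0\leq4$.

\begin{lemma}\label{lem:schedule}
The schedule is well defined, and in each ladder it has the following properties.
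\begin{enumerate}[label=(\alph*)]
\item In every period of every round, exactly one train fires. Its position lies in $[10,L-2]$.
\item If one train is behind another, then its position is always smaller by at least $7$.
\item No flow of a train $(r,j)$ reaches $t$ before the end of round $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that all trains $(r,j)$ are charged when round $r$ begins, which is true for $r=0$. Consider the sum of $2^j$ over the charged trains $(r,j)$. It starts at $R$, and each period decreases it by exactly one. So there is a train to fire in each of the $R$ periods. More precisely, $(r,j)$ fires in the $l$-th period of the round if and only if $l$ is an odd multiple of $2^j$. Since $R\geq k+1$, each train $(r+1,j)$ is released during round $r$, and this happens before the last period of the round. It charges in the period after its release and is therefore charged when round $r+1$ begins.

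Let $\varphi_{r,j}(n)$ be the number of times that $(r,j)$ has fired before period $n$. Its position in period $n$ is
\[
10+7j+7(n-rR)-2\varphi_{r,j}(n).
\]
Halving an odd multiple of $2^{j+1}$ gives a smaller odd multiple of $2^j$, so $\varphi_{r,j}(n)\geq\varphi_{r,j+1}(n)$. This proves (b) for $(r,j)$ and $(r,j+1)$. As $\varphi_{r,0}(n)\leq2^{k-1}$, the position of $(r,0)$ exceeds that of $(r+1,k-1)$ by at least $7R-7(k-1)-2^k=6\cdot2^k-7k\geq7$. This proves (b) in general.

Positions increase from period to period. For $rR\leq n\leq(r+1)R$, the position of $(r,j)$ therefore lies between $10$ and $10+7(k-1)+7R\leq L-2$. This gives (c) and the rest of (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first check that the flow is feasible, with no queues other than those described. Suppose that in slot $s$ a train at position $p$ enters, or waits at, an edge with tail $a_x$ or $b_x$, where $x\geq1$. For each of the three moves we then have $p-6\leq x-s\leq p$. By Lemma~\ref{lem:schedule}(b), no two trains do so for the same edge in the same slot. A single train enters these edges at rate at most $1$, except for the edge on which it fires. The queue caused by a release is gone before the next release, and the edges leaving the nodes $v_h$ are never used above their capacity. Hence, the only queues are those on the firing edges and on the edges $a_0a_1$, and the latter are empty during the slots $2$ and $3$.

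Next we check that only active edges are used.

\begin{description}
\item[Case 1: Edges of a ladder.] The edge $a_0a_1$ is the only edge leaving $a_0$ and is thus active. In a period without firing, there is no queue beyond $a_1$ and no flow enters a detour. Now suppose that a train fires at position $p$, and let $g\in[0,2]$ be the current length of its queue. The lane $b_1,\dots,b_L$ is free, and any path from $a_x$ to $t$ with $x\leq p$ contains the edge $a_pa_{p+1}$ or a detour with $\sigma_e=2\geq g$. For $x\geq1$, the labels are therefore
\[
\ell_{b_x}=L-x\qquad\text{and}\qquad\ell_{a_x}=L-x+g\cdot\one_{x\leq p}.
\]
So all lane edges are active. The edge $b_{p-2}a_p$ is entered in the slots $0$ and $1$, where $g=0$, and is active then. An edge $a_xb_x$ is entered only in slot $4$, where $g=2$, and only by a train at a position $p'\leq p-7$. Then $x\leq p'+4\leq p$, and this edge is active as well.

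\item[Case 2: Edges leaving a node $v_h$.] When the main flow passes $v_h$, ladder $h$ is in slot $3$ and the ladder attached to $v_{h+1}$ is in slot $2$. Both are in a period with a firing, and neither has a queue on $a_0a_1$. At time $\xi\in[0,1)$ after the beginning of the slot, their nodes $a_0$ thus have the labels $L+1+\xi$ and $L+\xi$, respectively. From $v_{h+1}$, the shortest route through its own ladder has length $L+1+\xi$, while any route that continues on the cycle has length at least $L+2$. Hence $\ell_{v_{h+1}}=L+1+\xi$. The heads of the two edges leaving $v_h$ thus have the same label, and both edges are active.
\end{description}

So $f$ is an IDE flow. In ladder $6$, the last round ends at time $7QR+6$. By Lemma~\ref{lem:schedule}(c), we have $T(f)\geq7QR+6\geq\theta_0+7QR$.
\end{proof}

\begin{cor}\label{cor:tight}
Let $U\geq1$ and let $\tau\geq2$ be an integer. The supremum of $T(f)-\theta_0$ over all IDE flows in integral networks with total volume at most $U$ and $\tau(G)\leq\tau$ is
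\[
\Theta\Big(\tau+\frac{U\tau}{\log\tau}\Big).
\]
\end{cor}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:upper}, since $D\leq\tau$ and $x/\log(2x)$ is non-decreasing on the positive integers. A single edge with transit time $\tau$, capacity $1$ and inflow rate $U$ during $[0,1)$ has $T(f)-\theta_0=\tau+U-1$. This gives the lower bound if $\tau<588\cdot16$ or $U<35\log\tau$. Otherwise, we apply Theorem~\ref{thm:lower} with $k\coloneqq\lfloor\log(\tau/588)\rfloor\geq4$ and $Q\coloneqq\lfloor U/(35k)\rfloor\geq1$.
\end{proof}

\begin{remark}\label{rem:exp}
Take $Q=3$, so that $U=105k$. Let $f'$ be the feasible flow in which the trains $(0,j)$ always coast, while the whole main flow enters ladder $0$ and follows the lane $a_0,\dots,a_L$. It terminates at time $4+70k+L$, whereas $T(f)\geq21R+6$. Thus $T(f)-T(f')\geq7\cdot2^k-70k-19$, which is $2^{\Omega(U)}$. The exponential terms in Theorems~\ref{thm:delay} and~\ref{thm:upper} are therefore optimal up to the constant in the exponent.
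\end{remark}

\section{The Price of Anarchy of IDE Flows}\label{sec:poa}

Following Graf and Harks~\cite{GH-PoA}, we measure the price of anarchy in terms of $U$ and $\tau$. Let $\MPoA(U,\tau)$ and $\TPoA(U,\tau)$ be the suprema of $T(f)/T(f')$ and $S(f)/S(f')$, respectively. Here, $f$ is an IDE flow and $f'$ is a feasible flow in the same integral network, which has total volume at most $U$ and satisfies $\tau(G)\leq\tau$.

\begin{theorem}\label{thm:poa}
For all integers $U\geq\tau\geq10^4$, we have
\[
\MPoA(U,\tau),\ \TPoA(U,\tau)\in\Theta\Big(\frac{U\tau}{\log\tau}\Big).
\]
The lower bounds hold already for networks with a single source whose inflow rate is constant on an interval of length $3$ and zero elsewhere.
\end{theorem}

\begin{proof}
As $d_v\geq1$ for $v\neq t$, inequality~\eqref{eq:free} shows that every feasible flow $f'$ satisfies $Z(\theta)\leq\sum_vU_v((\theta-1)^+)$. Hence $T(f')\geq\theta_0+1$, and $S(f')$ is at least the total volume. By Theorem~\ref{thm:upper}, both ratios are $\BigO(\tau+U\tau/\log\tau)$, which is $\BigO(U\tau/\log\tau)$ for $U\geq\tau$.

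For the lower bounds, we take the network of Section~\ref{sec:lower} with
\[
k\coloneqq\Big\lfloor\log\frac{\tau}{616}\Big\rfloor\geq4\qquad\text{and}\qquad Q\coloneqq1+\Big\lfloor\frac{U/3-6}{35k}\Big\rfloor\geq\frac{U}{140k},
\]
and we replace its sources by a single one. Put $\kappa\coloneqq7k+4$. We add three nodes $s,w,w'$ and the following edges, where the last column stands for two edges per ladder:
\[
\begin{array}{c|ccccccc}
e&st&sw&wt&ww'&wv_0&w't&w'a_1,\ w'b_1\\\hline
\tau_e&4&3&1&1&\kappa&L&1\\
\nu_e&U&U&1&5&U&5&1
\end{array}
\]
The sum of all transit times is at most $43L+\kappa+23\leq44L=616\cdot2^k\leq\tau$. No new edge leaves an old node, so the labels of the old nodes are not affected. Let $\theta^*\coloneqq-7k-3$. The source $s$ has inflow rate $U/3$ during $[\theta^*-3,\theta^*)$.

We first describe the flow at $w$. For $\xi\in[0,1)$, the next table shows the inflow rates of the three edges leaving $w$, together with the resulting length of a shortest $w$-$t$ path starting with each of them. Here we use that $\ell_{w'}=L$ at all times, because $w't$ never has a queue, and that $\ell_{v_0}=L+1$ at negative times.
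\[
\begin{array}{c|ccc|ccc}
&\multicolumn{3}{c|}{\text{inflow rate}}&\multicolumn{3}{c}{\text{path length}}\\
\text{time}&wt&ww'&wv_0&wt&ww'&wv_0\\\hline
\theta^*+\xi&L+1&0&0&1+L\xi&L+1&L+1+\kappa\\
\theta^*+1+\xi&\kappa+1&5\kappa+5&0&L+1+\kappa\xi&L+1+\kappa\xi&L+1+\kappa\\
\theta^*+2+\xi&1&5&35k(Q-1)&L+1+\kappa&L+1+\kappa&L+1+\kappa
\end{array}
\]
Only active edges are used. In each row the total rate is at most $U/3$, by the choice of $Q$ and because $6\kappa+6\leq L+1\leq U/3$. The source sends these total rates into $sw$ three time units earlier, and it sends the rest of its inflow into $st$. Both edges are active, since there are no queues before time $\theta^*$.

The flow on $wv_0$ reaches $v_0$ during $[3,4)$ and becomes the main flow. The node $w'$ receives flow at rate $5$ during $[-7k-1,5)$. The trains $(0,j)$ require inflow at the nodes $a_1$ and $b_1$ only during $[-7k,2)$. At any time the seven ladders are in seven different slots, so at most three nodes $a_1$ and two nodes $b_1$ require inflow simultaneously. Hence $w'$ can supply these trains and send the rest into $w't$. The edge $w't$ is always active. The edges $w'a_1$ and $w'b_1$ are active when they are used, because their ladder has no queue before its period $0$. Inside the old network, the flow continues as in Section~\ref{sec:lower}, and we obtain an IDE flow $f$.

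All flow is injected before time $0$. By Lemma~\ref{lem:schedule}(c), the volume $35k$ that makes up the trains $(r,j)$ of all ladders, for a fixed $r$, stays in the network at least until time $7R(r+1)$. After shifting the start of the inflow to time $0$, we thus have
\[
T(f)\geq7QR\geq\frac{UR}{20k}\qquad\text{and}\qquad S(f)\geq\sum_{r=0}^{Q-1}35k\cdot7R(r+1)\geq\frac{245\,kRQ^2}{2}\geq\frac{U^2R}{160k}.
\]
The flow $f'$ that uses only the edge $st$ has $T(f')=7$ and $S(f')=4U$. Since $R/k=\Omega(\tau/\log\tau)$, both ratios are $\Omega(U\tau/\log\tau)$.
\end{proof}

\section{Summary and Open Problems}

We showed in Section~\ref{sec:upper} that the foremost $\mu$ units of a single-sink IDE flow are delayed by at most $2^{\BigO(\mu)}$ time units, and in Section~\ref{sec:lower} that an exponential delay does occur. As a consequence, the worst-case termination time in integral networks is $\Theta(\tau+U\tau/\log\tau)$. In Section~\ref{sec:poa}, we obtained the same order for the price of anarchy when $U\geq\tau$.

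For $U<\tau$, the upper bound $\BigO(\tau+U\tau/\log\tau)$ on the price of anarchy still holds. However, our instance spends a volume of order $\tau$ on making the long route attractive, and Theorem~\ref{thm:upper} shows that $\MPoA(U,\tau)\leq1+2^{32U+16}$ for all $\tau$. The exact order for $U$ much smaller than $\tau$ remains open. Furthermore, our slow flow breaks ties between shortest paths in a coordinated way. This is legitimate in a worst-case bound, but we do not know whether there are networks in which \emph{every} IDE flow needs time $\Omega(U\tau/\log\tau)$. Finally, it would be interesting to know whether better bounds hold for restricted classes such as planar graphs.

\appendix
\section{List of Symbols}

\begin{tabular}{lp{10.5cm}}
\textbf{Symbol}&\textbf{Description}\\\hline
$U$, $\theta_0$&total flow volume and end of the network inflow\\
$Z(\theta)$, $\load(\theta)$&volume that has reached the sink and volume in the network\\
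$T(f)$, $S(f)$&termination time and total travel time\\
$d_v$&physical distance from $v$ to the sink\\
$\lambda_e$, $\sigma_e$&physical distance to the sink via $e=vw$, and its excess over $d_v$\\
$D$, $\tau(G)$&largest value of $\lambda_e$ and sum of all transit times\\
$N_\theta(a)$&volume with free arrival time at most $a$, as seen at time $\theta$\\
$x_\theta(\mu)$, $\Gamma(\mu)$&quantile and delay of the level $\mu$\\
$\Phi(\mu)$, $K(\mu)$&total congestion up to level $\mu$ and number of $\mu$-congested steps\\
$k$, $Q$&number of trains per ladder and round, and number of rounds\\
$R$, $L$&number of periods per round and length of a ladder
\end{tabular}

\end{document}
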